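\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flg}{$2$-FLG}

\title{Strong and Computable Equilibria in Two-Stage Facility Location Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two-stage facility location game of Krogmann, Lenzner, Molitor and Skopalik, in which $k$ facility agents choose vertices of a graph and clients then split their weight among nearby facilities to minimize their maximum waiting time. Improving moves are known to reach a subgame perfect equilibrium eventually, but no useful bound on the time needed to find even an approximate equilibrium was known.

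We strengthen this existence theorem in two ways. First, convergence holds for joint moves of arbitrary coalitions of facilities, so strong equilibria exist. Second, a simple best response dynamic reaches a $(1+\eps)$-approximate equilibrium from any placement within $k\,(5/\eps)^{12/\eps}$ moves, whatever the graph and the weights are. This gives an efficient polynomial-time approximation scheme. We also show that neither an exact polynomial-time algorithm nor a fully polynomial scheme exists unless all of PLS can be solved in polynomial time: computing an equilibrium is PLS-complete, even on undirected bipartite graphs with unit weights. Finally, the Price of Anarchy and the Price of Stability are exactly $2-\frac1k$ for every $k$.
\end{abstract}

\section{Introduction}
In competitive facility location, the owners of facilities choose positions in order to attract clients. In the classical model of \citet{hotelling} and \citet{downs}, each client goes to the nearest facility. In the variant of \citet{feldman}, she divides her demand evenly among the facilities that are close enough. In both cases a client ignores what the other clients do. This changes once waiting times matter, as in the model of \citet{kohlberg}. Then the clients play a game of their own, and the facilities have to predict its outcome.

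\citet{klms} introduced such a two-stage game on arbitrary graphs, the \emph{load balancing \flg{}}. Their main theorem states that every sequence of improving moves of single facilities is finite, so that a subgame perfect equilibrium always exists. They also show how to evaluate a given placement in polynomial time. However, their potential function is the lexicographically ordered vector of facility loads, which can take exponentially many values even if all clients have weight one. Hence, their theorem does not tell us whether stable placements can be found in reasonable time. It also does not address facilities that coordinate their moves.

In this paper we answer both questions. Our positive results come from one observation: if every load is cut off at a threshold $\lambda$, then the sum of the loads reacts to a move in a way that is controlled by the loads of the movers alone. Our negative result shows that the lexicographic order is a real obstacle, because unweighted instances can already simulate every local search problem in PLS.

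\subsection{Further Related Work}
Two later papers change the behavior of the clients. For clients who minimize their total waiting time, \citet{kls} show that equilibria may fail to exist and that their existence is NP-hard to decide, and they compute $3$-approximate equilibria efficiently. For atomic clients, \citet{klsuv} prove that equilibria exist if all weights are equal, again by a lexicographic argument, and that the Price of Anarchy is $2$. We are not aware of an earlier approximation scheme or PLS-hardness result for load balancing clients, or of a PLS-hardness result for unweighted atomic clients.

The loads in a client equilibrium form a lexicographically optimal flow \citep{megiddo}, or equivalently a lexicographically optimal base of a polymatroid \citep{fujishige}. Lemma~\ref{lem:cut} below is a standard fact of this theory. Deriving strong equilibria \citep{aumann} from a lexicographic potential for coalitions is the approach of \citet{hkm}, who also convert such potentials into real-valued ones. The complexity of equilibria in their main application, bottleneck congestion games, is studied by \citet{hhks}. \citet{chien} prove fast convergence to approximate equilibria in symmetric congestion games with bounded jumps. Like them, we use the fact that one agent can imitate another, but we cannot rely on an exact potential.

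The class PLS of polynomial local search problems is due to \citet{jpy}. Our reduction starts from the lexicographic satisfiability problem of \citet{scheder}. This problem was also used for a matching problem by \citet{aziz}, who likewise describe a flip by its variable and the most important clause that it improves. The idea of strategies that lock the strategies of other agents appears in the reduction of \citet{sv} for congestion games. Their reduction uses exponentially large numbers, which are not available in our unweighted setting.

Regarding the quality of equilibria, \citet{klms} bound the Price of Anarchy between $2-\frac1k$ and $2$, where the upper bound also follows from the utility systems of \citet{vetta}. For market sharing games, in which demand is split evenly, \citet{brethouwer} obtain the bound $2-\frac1k$.

\subsection{Model and Preliminaries}
We use the model of \citet{klms}. An instance consists of a directed \emph{host graph} $H=(V,E,w)$ with $n$ vertices and nonnegative integer weights $w$, encoded in binary, and of a set $\F=\{f_1,\dots,f_k\}$ of \emph{facility agents}. An undirected graph is identified with the directed graph that has both orientations of each edge. Every vertex is both a \emph{client} and a possible location. The \emph{attraction range} of a location $v$ is
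\[
A(v)=\{v\}\cup\{u \mid (u,v)\in E\}.
\]
In the first stage, the facility agents choose a \emph{placement} $\s=(s_1,\dots,s_k)\in V^k$, where locations may coincide. For $T\subseteq\F$, let $A_\s(T)=\bigcup_{f_j\in T}A(s_j)$, and for $X\subseteq V$, let $w(X)=\sum_{u\in X}w(u)$. A facility $f_j$ is \emph{in range} of a client $u$ if $u\in A(s_j)$.

In the second stage, every client with a facility in range distributes her entire weight among the facilities in her range. She \emph{patronizes} those that get a positive amount. The \emph{load} of a facility is the total weight it receives. Facility agents maximize their load, while a \emph{load balancing client} minimizes the largest load among the facilities she patronizes. We use the following results of \citet[Section~2]{klms}.
\begin{itemize}
\item[(F1)] A distribution is a \emph{client equilibrium} if and only if every client patronizes only facilities whose load is minimal within her range.
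\item[(F2)] For every placement $\s$ a client equilibrium exists, and all client equilibria yield the same loads $\ell_1(\s),\dots,\ell_k(\s)$.
\item[(F3)] Each load is a fraction with denominator at most $k$, and the loads can be computed in polynomial time (see also \citealp{ggt}).
\end{itemize}

A \emph{subgame perfect equilibrium (SPE)} consists of a placement, together with a client equilibrium for every placement, such that no facility agent gains by relocating. By (F2), only the placement matters, so we identify an SPE with its placement. For $\alpha\ge1$, a move of $f_j$ to $v$ is \emph{$\alpha$-improving} if
\[
\ell_j(v,\s_{-j})>\alpha\cdot\ell_j(\s).
\]
A placement without such a move is an \emph{$\alpha$-SPE}, and an SPE is a $1$-SPE. A \emph{best response} of $f_j$ is a location $v$ that maximizes $\ell_j(v,\s_{-j})$.

For $J\subseteq\F$, let $\s_{-J}$ be the placement of the facilities outside $J$, which we treat as a placement in the instance without $J$. An \emph{improving move of a coalition} $J\ne\emptyset$ leads from $\s$ to a placement $\s'$ with $\s'_{-J}=\s_{-J}$ and $\ell_j(\s')>\ell_j(\s)$ for all $f_j\in J$. A placement without such a move is a \emph{strong SPE}.

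The \emph{social welfare} is the covered weight $W(\s)=w(A_\s(\F))=\sum_j\ell_j(\s)$, and $W^*$ denotes its maximum over all placements. The \emph{Price of Anarchy (PoA)} for $k$ facilities is the supremum, over all host graphs with $W^*>0$, of $W^*$ divided by the welfare of the worst SPE. The \emph{Price of Stability (PoS)} is defined in the same way with the best SPE.

\subsection{Our Contribution}
We show that every sequence of improving moves of coalitions is finite (Theorem~\ref{thm:strong}). This contains the existence theorem of \citet{klms} as the case of singleton coalitions, and it yields strong SPE.

Our main result makes existence efficient. From any placement, a $(1+\eps)$-SPE is reached by at most $k\,(5/\eps)^{12/\eps}$ best responses, provided that the dissatisfied agent with the lowest load moves first (Theorem~\ref{thm:eptas}). The bound is linear in $k$ and does not depend on $n$ or on the weights. If the agents move in an arbitrary order, the number of moves is still polynomial in $k$ for every fixed $\eps$. One of the lemmas behind this result also closes the gap in the PoA, which is exactly $2-\frac1k$ (Theorem~\ref{thm:poa}).

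Finally, we prove that computing an SPE is PLS-complete, even on undirected bipartite graphs with unit weights and even if a relative error of order $1/k^2$ is allowed (Theorem~\ref{thm:pls}). Thus, unless all of PLS is solvable in polynomial time, the running time of an approximation scheme cannot be polynomial in $1/\eps$. The reduction tolerates small deviations from perfect load balancing, so it also applies to the unweighted atomic clients of \citet{klsuv}.

\section{Load Balancing Clients}
We begin with the quantity on which this section is built.

\begin{definition}
For a placement $\s$ and a threshold $\lambda\ge0$, the \emph{truncated welfare} and the set of facilities \emph{below $\lambda$} are
\[
W_\lambda(\s)=\sum_{f_j\in\F}\min\{\ell_j(\s),\lambda\}
\qquad\text{and}\qquad
T_\lambda(\s)=\{f_j\in\F\mid \ell_j(\s)<\lambda\}.
\]
\end{definition}

\noindent The truncated welfare can be expressed without reference to the clients' behavior.

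\begin{lemma}\label{lem:cut}
For every placement $\s$ and every $\lambda\ge0$,
\[
W_\lambda(\s)=\min_{T\subseteq\F}\bigl(w(A_\s(T))+\lambda\,|\F\setminus T|\bigr),
\]
and the minimum is attained by $T=T_\lambda(\s)$.
\end{lemma}

\begin{proof}
The facilities in a set $T$ receive weight only from $A_\s(T)$. Hence,
\[
w(A_\s(T))+\lambda|\F\setminus T|\ \ge\ \sum_{f_j\in T}\ell_j(\s)+\lambda|\F\setminus T|\ \ge\ W_\lambda(\s).
\]
For $T=T_\lambda(\s)$, the second inequality is an equality by definition. So is the first, because by (F1) every client in $A_\s(T)$ patronizes only facilities with load below $\lambda$.
\end{proof}

\noindent Next, we bound how much a set of facilities contributes to the truncated welfare.

\begin{lemma}\label{lem:marginal}
For every placement $\s$, every $J\subseteq\F$ and every $\lambda\ge0$,
\[
0\ \le\ W_\lambda(\s)-W_\lambda(\s_{-J})\ \le\ \sum_{f_j\in J}\min\{\ell_j(\s),\lambda\}.
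\]
If $\ell_j(\s)\ge\lambda$ for all $f_j\in J$, then $W_\lambda(\s)-W_\lambda(\s_{-J})=\lambda|J|$.
\end{lemma}

\begin{proof}
Let $c(T)=w(A_\s(T))+\lambda|\F\setminus T|$ for $T\subseteq\F$, and let $c'(T)=w(A_\s(T))+\lambda|\F\setminus(J\cup T)|$ for $T\subseteq\F\setminus J$. By Lemma~\ref{lem:cut}, we have $W_\lambda(\s)=\min c$ and $W_\lambda(\s_{-J})=\min c'$. The lower bound follows from $c(T)\ge c'(T\setminus J)$. The upper bound follows because every $T\subseteq\F\setminus J$ satisfies
\[
c'(T)\ \ge\ \sum_{f_j\in T}\ell_j(\s)+\lambda|\F\setminus(J\cup T)|\ \ge\ \sum_{f_j\notin J}\min\{\ell_j(\s),\lambda\}.
\]
If all loads in $J$ are at least $\lambda$, then $T_\lambda(\s)\subseteq\F\setminus J$. In this case $W_\lambda(\s_{-J})\le c'(T_\lambda(\s))=W_\lambda(\s)-\lambda|J|$, which matches the upper bound.
\end{proof}

\noindent This gives us control over the effect of a move.

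\begin{lemma}\label{lem:move}
Let $\s$ and $\s'$ be placements with $\s_{-J}=\s'_{-J}$, and let $\lambda\ge0$.
\begin{itemize}
\item[(a)] We always have $W_\lambda(\s')-W_\lambda(\s)\ge-\lambda|J|$.
\item[(b)] If $\ell_j(\s')\ge\lambda$ for all $f_j\in J$, then $W_\lambda(\s')-W_\lambda(\s)\ge\sum_{f_j\in J}\max\{\lambda-\ell_j(\s),0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marginal}, $W_\lambda(\s)\le W_\lambda(\s_{-J})+\sum_{f_j\in J}\min\{\ell_j(\s),\lambda\}$. By the same lemma, $W_\lambda(\s')\ge W_\lambda(\s_{-J})$ in general and $W_\lambda(\s')=W_\lambda(\s_{-J})+\lambda|J|$ in case (b). Subtracting gives both claims.
\end{proof}

\subsection{Existence of Strong Subgame Perfect Equilibria}
Not every SPE is strong. Take six clients $1,\dots,6$ of weight one and four further vertices of weight zero, which attract the clients $\{1,2\}$, $\{3,4\}$, $\{1,3,5\}$ and $\{2,4,6\}$, respectively. Two facilities on the first two of these vertices have load $2$, and neither can get more on her own. If they move together to the last two vertices, both get load $3$.

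Let $\Phi(\s)$ be the vector of loads in nondecreasing order, which is the potential of \citet{klms}. We show that it also works for coalitions.

\begin{theorem}\label{thm:strong}
Every improving move of a coalition increases $\Phi$ lexicographically. Hence, every sequence of such moves is finite, and every instance of the load balancing \flg{} has a strong SPE.
\end{theorem}

\begin{proof}
Let a coalition $J$ improve by moving from $\s$ to $\s'$, and let $b=\min_{f_j\in J}\ell_j(\s')$. An agent who attains this minimum has load less than $b$ in $\s$. Thus, Lemma~\ref{lem:move}(b) yields
\begin{equation}\label{eq:dominate}
W_\lambda(\s')\ge W_\lambda(\s)\ \text{ for all }\lambda\le b,
\qquad\text{and}\qquad W_b(\s')>W_b(\s).
\end{equation}
In particular, the vectors $x=\Phi(\s)$ and $y=\Phi(\s')$ differ. Let $i$ be the first index at which they do, and assume that $y_i<x_i$. Set $\lambda=\min\{x_i,b\}$. We have $y_t=x_t$ for $t<i$ and $x_t\ge\lambda$ for $t\ge i$, so $W_\lambda(\s')\le W_\lambda(\s)$. If $\lambda=b$, this contradicts \eqref{eq:dominate}. Otherwise $y_i<x_i=\lambda$, so the inequality is strict, which also contradicts \eqref{eq:dominate}. Therefore $y_i>x_i$. The remaining claims follow because there are finitely many placements.
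\end{proof}

\subsection{Approximate Equilibria in Polynomial Time}
We now analyze Algorithm~\ref{alg:dynamic}. The plan is to show that all of its moves take place at loads of order $W^*/k$, and to cover this range by $\mathcal{O}(1/\eps)$ thresholds. The value $W^*$ appears only in the analysis.

\begin{algorithm}
\caption{approximateSPE($H,\F,\s,\eps$)}\label{alg:dynamic}
\While{some facility agent has a $(1+\eps)$-improving move in $\s$}{
    $f_j\gets$ an agent with minimum load among those who have such a move\;
    $s_j\gets$ a best response of $f_j$\;
}
\KwRet{$\s$}\;
\end{algorithm}

\noindent First, a best response always secures a fixed share of the optimum.

\begin{lemma}\label{lem:share}
For every placement $\s$ and every agent $f_j$, there is a location $v$ with $\ell_j(v,\s_{-j})\ge\frac{W^*}{2k-1}$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac{W^*}{2k-1}$. Take a client equilibrium for $\s_{-j}$, and scale down the amounts sent to each facility $f_i\ne f_j$ so that it receives exactly $y_i=\min\{\ell_i(\s_{-j}),\lambda\}$. This uses a total weight of at most $(k-1)\lambda$. Hence, the clients covered by an optimal placement have unused weight at least $W^*-(k-1)\lambda=k\lambda$. So one of the $k$ locations of that placement, say $v$, has unused weight at least $\lambda$ in $A(v)$. Let $\s'=(v,\s_{-j})$ and send an amount $y_j=\lambda$ of this unused weight to $f_j$.

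Now every facility $f_i$ receives $y_i\le\lambda$ from its range in $\s'$, and no client spends more than her weight. Thus, $w(A_{\s'}(T))+\lambda|\F\setminus T|\ge\sum_{i=1}^k y_i$ for all $T\subseteq\F$. By Lemma~\ref{lem:cut},
\[
W_\lambda(\s')\ \ge\ \sum_{i=1}^k y_i\ =\ W_\lambda(\s_{-j})+\lambda .
\]
The upper bound of Lemma~\ref{lem:marginal} with $J=\{f_j\}$ now implies $\ell_j(\s')\ge\lambda$.
\end{proof}

\noindent Second, an agent who imitates another one gets at least half of that agent's load.

\begin{lemma}\label{lem:imitate}
Let $f_i\ne f_j$, and let $\s'$ arise from $\s$ by moving $f_j$ to $s_i$. Then $\ell_j(\s')\ge\frac12\ell_i(\s)$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac12\ell_i(\s)$ and assume that $\ell_j(\s')<\lambda$. By (F1), facilities on the same location have the same load, so $f_i,f_j\in T_\lambda(\s')$. Define
\[
U=T_\lambda(\s)\setminus\{f_j\},\qquad
Z=T_\lambda(\s')\setminus(U\cup\{f_j\}),\qquad
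K=A_\s(Z)\setminus A_\s(U).
\]
Then $f_i\in Z$, and the facilities in $U\cup Z$ have the same locations in $\s$ and $\s'$.

In $\s$, every facility in $Z$ has load at least $\lambda$, so by (F1) no client in $A_\s(U)$ patronizes it. Hence, $Z$ receives all its load from $K$. As $f_i$ has load $2\lambda$, we get $w(K)\ge\lambda(|Z|+1)$.

In $\s'$, every client in $K$ has a facility of $Z$ in range, so by (F1) she patronizes only facilities in $T_\lambda(\s')$. None of $U$ is in her range, so her whole weight goes to $Z\cup\{f_j\}$. All these facilities have load below $\lambda$, and thus $w(K)<\lambda(|Z|+1)$, a contradiction.
\end{proof}

\noindent Third, we bound the number of moves that can happen within a given range of loads.

\begin{lemma}\label{lem:potential}
Let $0<\eps\le1$, $L>0$ and $R\ge1$. Consider a sequence of $(1+\eps)$-improving moves in which each moving agent has load at most $RL$ before her move and at least $L$ after it. Then the sequence has at most $k\,(5/\eps)^{(4\ln R+3)/\eps}$ moves.
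\end{lemma}

\begin{proof}
Let $\delta=\eps/3$. Then
\[
(1+\delta)^2\le1+\eps
\qquad\text{and}\qquad
\ln(1+\delta)\ge\frac{\delta}{1+\delta}\ge\frac\eps4 .
\]
Let $N=\lceil 4\ln R/\eps\rceil+1$ and $\lambda_q=(1+\delta)^qL$ for $q=0,\dots,N$, so that $\lambda_N\ge(1+\delta)RL$. With $B=1+4/\eps$, we define
\[
P_q(\s)=\frac{W_{\lambda_q}(\s)}{\lambda_q}\in[0,k]
\qquad\text{and}\qquad
\Psi(\s)=\sum_{q=0}^N B^{N-q}P_q(\s).
\]

Consider a move that raises the load of the moving agent from $a\le RL$ to $b$, where $b\ge L$ and $b>(1+\eps)a$. Let $t\le N$ be the smallest index with $\lambda_t\ge(1+\delta)a$. We claim that $\lambda_t\le b$. If $t=0$, then $\lambda_t=L\le b$. If $t>0$, then $\lambda_t=(1+\delta)\lambda_{t-1}<(1+\delta)^2a<b$.

By Lemma~\ref{lem:move}(b), no $P_q$ with $q<t$ decreases, and $P_t$ increases by at least
\[
1-\frac{a}{\lambda_t}\ \ge\ \frac{\delta}{1+\delta}\ \ge\ \frac\eps4 .
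\]
By Lemma~\ref{lem:move}(a), each $P_q$ with $q>t$ decreases by at most $1$. Since $\frac1{B-1}=\frac\eps4$, the potential $\Psi$ increases by at least
\[
\frac\eps4\,B^{N-t}-\frac{B^{N-t}-1}{B-1}=\frac\eps4 .
\]
On the other hand, $0\le\Psi\le k\,\frac{B^{N+1}-1}{B-1}\le\frac\eps4\,kB^{N+1}$. So there are at most $kB^{N+1}$ moves. The claim follows from $B\le5/\eps$ and $N+1\le(4\ln R+3)/\eps$.
\end{proof}

\noindent Together, the three lemmas yield our main result.

\begin{theorem}\label{thm:eptas}
For every $0<\eps\le1$ and every initial placement, Algorithm~\ref{alg:dynamic} returns a $(1+\eps)$-SPE after at most
\[
k\,(5/\eps)^{12/\eps}
\]
moves, each of which can be computed in polynomial time. Moreover, every sequence of $(1+\eps)$-improving best responses, in any order of the agents, has at most $k\,(5/\eps)^{(4\ln(2k)+3)/\eps}$ moves.
\end{theorem}

\begin{proof}
If $W^*=0$, there are no improving moves. Otherwise, let $L=\frac{W^*}{2k}$. By Lemma~\ref{lem:share}, every best response gives load at least $L$. No load exceeds $W^*=2kL$, so the last claim is Lemma~\ref{lem:potential} with $R=2k$.

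Now let Algorithm~\ref{alg:dynamic} select an agent $f_j$ with load $a$, and let $f_i$ have the minimum load among all agents. Then $\ell_i(\s)\le W^*/k=2L$. If $a>2(1+\eps)\ell_i(\s)$, then $f_i$ has a smaller load than $f_j$, and by Lemma~\ref{lem:imitate} moving to $s_j$ is $(1+\eps)$-improving for her. This contradicts the choice of $f_j$. Hence, $a\le2(1+\eps)\cdot2L\le8L$. We apply Lemma~\ref{lem:potential} with $R=8$ and note that $4\ln8+3<12$.

Each iteration evaluates the loads of at most $kn$ placements, which takes polynomial time by (F3). On termination, $\s$ is a $(1+\eps)$-SPE by the loop condition.
\end{proof}

\subsection{Quality of Equilibria}
Lemma~\ref{lem:share} also determines the inefficiency of equilibria, and it does so for each agent individually.

\begin{theorem}\label{thm:poa}
In every $\alpha$-SPE $\s$, each facility has load at least $\frac{W^*}{\alpha(2k-1)}$, and hence $W^*\le\alpha\left(2-\frac1k\right)W(\s)$. For every $k$, the PoA and the PoS of the load balancing \flg{} equal $2-\frac1k$.
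\end{theorem}

\begin{proof}
The bound on the loads follows from Lemma~\ref{lem:share}, and summing it over the $k$ agents gives the bound on the welfare. The matching lower bound is due to \citet{klms}, and we recall it in a weighted form. Take $k$ isolated vertices, one of weight $kx+1$ and the others of weight $x\ge1$. An agent on a light vertex has load at most $x$ and would get more than $x$ on the heavy vertex. Thus, all agents are on the heavy vertex in the only SPE. The ratio $\frac{(2k-1)x+1}{kx+1}$ tends to $2-\frac1k$ as $x\to\infty$.
\end{proof}

\section{Hardness of Exact Equilibria}
In this section we show that the approximation in Theorem~\ref{thm:eptas} cannot be avoided. We reduce from the following problem. An instance of \textsc{LocalLexMax-4-SAT} consists of clauses $C_1,\dots,C_m$ with at most four literals each, where $C_i$ has weight $2^i$. The task is to find a \emph{locally optimal} assignment, that is, one in which no flip of a single variable increases the total weight of the satisfied clauses. \citet{scheder} prove that this problem is PLS-complete.

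We treat clauses as sets of literals and write $\bar x$ for the negation of a literal $x$. Deleting tautological clauses does not change the local optima, so we assume that there are none and that $m\ge1$. A flip is improving exactly if the clause with the largest index among those that change their value becomes satisfied. Hence, for an assignment that is not locally optimal, the following holds:
\begin{itemize}
\item[$(*)$] There are an unsatisfied clause $C_i$ and a literal $x\in C_i$ such that no clause $C_j$ with $j>i$ has $\bar x$ as its only true literal.
\end{itemize}

\subsection{The Construction}
We use $k=m$ facility agents. The idea is that each agent looks after one clause and holds up to two of its true literals. An agent who holds nothing may request a literal $x$. Her request takes clients away from the agents who hold $\bar x$, which makes them give up that literal. At most one request is made at a time, so the effects of different requests never add up. This is why linearly growing numbers suffice to represent exponentially growing clause weights.

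For each clause $C_i$ we create at most $15$ vertices, called \emph{sites}: a \emph{hold site} $h(i,X)$ for each $X\subseteq C_i$ with $|X|\le2$, and a \emph{request site} $r(i,x)$ for each $x\in C_i$. Their \emph{penalties} are
\[
p(h(i,X))=\begin{cases}0&\text{if }|X|=2,\\ 1&\text{if }|X|=1,\\ 4i+2&\text{if }X=\emptyset,\end{cases}
\qquad\text{and}\qquad p(r(i,x))=4i .
\]
Two distinct sites are in \emph{conflict} if at least one of the following holds:
\begin{itemize}
\item[(C1)] they belong to the same clause;
\item[(C2)] both are request sites;
\item[(C3)] they are $h(i,X)$ and $h(j,Y)$, and $x\in X$ and $\bar x\in Y$ for some literal $x$;
\item[(C4)] they are $r(i,x)$ and $h(j,\{\bar x\})$ with $j>i$.
\end{itemize}
A request site $r(i,x)$ \emph{evicts} a hold site $h(j,Y)$ if $\bar x\in Y$ and the two sites are not in conflict.

Let $D=8m+6$ and $M=15mD$. We complete the undirected host graph $H$ as follows and give every vertex weight one.
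\begin{itemize}
\item For each pair of sites in conflict, we add a group of $D$ new vertices, each adjacent to both sites.
\item Whenever $r(i,x)$ evicts a site $z$, we add a group of $4i-p(z)$ new vertices, each adjacent to both sites. Since $p(z)\le1$ here, this number is positive and less than $D$.
\item To each site $z$ we attach new leaves until $|A(z)|=M-p(z)$.
\end{itemize}
The last step is possible because a site is adjacent to at most $15m-1$ groups, and $1+(15m-1)D\le M-(4m+2)$. The graph $H$ is bipartite, has $\mathcal{O}(m^3)$ vertices, and can be built in polynomial time. A vertex $u$ that is not a site has $|A(u)|\le3$. The ranges of two distinct sites intersect only if the sites are in conflict or one evicts the other, and then the intersection is the corresponding group.

\subsection{Stable Placements are Local Optima}
Our analysis needs less than (F1).

\begin{definition}
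A \emph{client behavior} specifies, for every placement, how each client with a facility in range distributes her entire weight among the facilities in her range. It is \emph{nearly balanced} if, whenever a client patronizes a facility $f$ and has a facility $g$ in range, the load of $f$ exceeds the load of $g$ by at most $1$. A placement is \emph{almost stable} if no facility agent can increase her load by $1$ or more by relocating.
\end{definition}

We fix a nearly balanced client behavior on $H$. A placement is \emph{proper} if the facilities occupy distinct sites, no two of which are in conflict. In a proper placement, each clause has exactly one occupied site by (C1), and at most one request site is occupied by (C2).

\begin{lemma}\label{lem:proper}
Every almost stable placement is proper.
\end{lemma}

\begin{proof}
Consider any agent $f$. There are only $m-1$ other agents, so there is a clause $C_i$ none of whose sites is occupied by another agent. The range of $z=h(i,\emptyset)$ is disjoint from the ranges of all sites of other clauses. Thus, after moving to $z$, agent $f$ shares clients only with facilities that are not on sites, and her load is at least $M-(4m+2)-3(m-1)\ge4$. As her load outside the sites is at most $3$, she is on a site.

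So all agents are on sites, and each of them can obtain load at least $M-4m-2$ by the move just described. Suppose that two agents occupy the same site or two sites in conflict. Then their ranges together contain at most $2M-D$ clients. One of the two has load at most $M-D/2=M-4m-3$ and can gain at least $1$, a contradiction.
\end{proof}

\noindent In a proper placement, we know the loads precisely enough.

\begin{lemma}\label{lem:loads}
In a proper placement, the following holds.
\begin{itemize}
\item[(a)] A facility on a hold site $z$ that is not evicted by an occupied site has load $M-p(z)$.
\item[(b)] If a facility $f$ is on $r(i,x)$, then its load is between $M-4i-1$ and $M-4i$, and every facility on a site evicted by $r(i,x)$ has load at most $M-4i+1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the range of $z$ is disjoint from the ranges of all other facilities.

In (b), the load of $f$ is at most $|A(r(i,x))|=M-4i$. Let $g$ be a facility on an evicted site $z$. Since no other request site is occupied, $g$ shares only one group $Q$, of size $4i-p(z)$, and shares it only with $f$. So exactly $M-4i$ clients have $g$ as their only facility in range. If $g$ receives nothing from $Q$, its load is $M-4i$. Otherwise, its load is more than $M-4i$ and, by near balance, at most the load of $f$ plus $1$. In both cases the load of $g$ is at most $M-4i+1$, and in the second case the load of $f$ exceeds $M-4i-1$. If the second case occurs for no $g$, then $f$ receives its entire range and has load $M-4i$.
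\end{proof}

\noindent From now on, $f_i$ denotes the agent who occupies a site of $C_i$. We show that a request always triggers a further move.

\begin{lemma}\label{lem:norequest}
In an almost stable placement, no request site is occupied.
\end{lemma}

\begin{proof}
The placement is proper by Lemma~\ref{lem:proper}. Assume that $f_i$ is on $r(i,x)$.

\emph{Case 1: Some agent $f_j$ is on a site $h(j,Y)$ with $\bar x\in Y$.}
This site is not in conflict with $r(i,x)$, so it is evicted, and the load of $f_j$ is at most $M-4i+1$ by Lemma~\ref{lem:loads}(b). Let $f_j$ move to $h(j,Y\setminus\{\bar x\})$. The placement stays proper, and the new site is not evicted by $r(i,x)$, so Lemma~\ref{lem:loads}(a) applies. If $|Y|=2$, her new load is $M-1\ge M-4i+2$. If $Y=\{\bar x\}$, then $j<i$ by (C4), and her new load is $M-4j-2\ge M-4i+2$. Either way she gains at least $1$.

\emph{Case 2: No agent is on a site $h(j,Y)$ with $\bar x\in Y$.}
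Let $f_i$ move to $h(i,\{x\})$. The new placement is proper and has no occupied request site. Her load rises from at most $M-4i$ to $M-1$.

Both cases contradict almost stability.
\end{proof}

\noindent Thus, in an almost stable placement each $f_i$ is on a hold site $h(i,X_i)$. By (C3), and since no clause is tautological, the set $X_1\cup\dots\cup X_m$ contains no complementary literals. Let $\tau$ be the assignment that makes these literals true and sets all remaining variables to false.

\begin{lemma}\label{lem:localopt}
For an almost stable placement, the assignment $\tau$ is locally optimal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:loads}(a), each $f_j$ has load $M-p(h(j,X_j))$. We first claim that if $|X_j|\le1$, then $X_j$ is the set of all true literals of $C_j$. Otherwise, there is a true literal $y\in C_j\setminus X_j$. Since $\bar y$ is false, it belongs to none of $X_1,\dots,X_m$. Hence, moving $f_j$ to $h(j,X_j\cup\{y\})$ gives a proper placement without requests. Her penalty drops by at least $1$, so she gains at least $1$, which is impossible.

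Now assume that $\tau$ is not locally optimal, and take $C_i$ and $x$ as in $(*)$. As $C_i$ is unsatisfied, $X_i=\emptyset$, and $f_i$ has load $M-4i-2$. Let her move to $r(i,x)$. The only possible conflict is (C4), which requires $X_j=\{\bar x\}$ for some $j>i$. By the claim, $\bar x$ would then be the only true literal of $C_j$, which $(*)$ excludes. So the new placement is proper, and by Lemma~\ref{lem:loads}(b) her new load is at least $M-4i-1$. She gains at least $1$, a contradiction.
\end{proof}

\noindent We can now classify the complexity of the equilibrium problem.

\begin{theorem}\label{thm:pls}
Computing an SPE of the load balancing \flg{} is PLS-complete. It remains PLS-hard to compute a $\bigl(1+\frac{1}{250k^2}\bigr)$-SPE on undirected bipartite host graphs in which all weights are one.
\end{theorem}

\begin{proof}
\emph{Membership:} The solutions are the placements, and the neighbors of a placement are those reached by an improving move of one agent. By (F3), the entries of $k!\cdot\Phi(\s)$ are integers between $0$ and $k!\,w(V)$. We read them as the digits of a number in base $k!\,w(V)+1$, with the smallest load as the most significant digit. This number and the neighbors can be computed in polynomial time. By Theorem~\ref{thm:strong}, every neighbor has a larger number, so the local optima are exactly the SPE.

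\emph{Hardness:} By (F1), load balancing clients are nearly balanced. All loads in $H$ are at most $M=120k^2+90k<250k^2$. Hence, in a $\bigl(1+\frac{1}{250k^2}\bigr)$-SPE, and in particular in an SPE, every possible gain is less than $1$. Such a placement is almost stable, and by Lemma~\ref{lem:localopt} we can read off a locally optimal assignment in polynomial time.
\end{proof}

\noindent Choosing $\eps=\frac1{250k^2}$ shows that Theorem~\ref{thm:eptas} has no fully polynomial counterpart.

\begin{corollary}
Unless every problem in PLS is solvable in polynomial time, no algorithm computes a $(1+\eps)$-SPE in time polynomial in the input size and $1/\eps$, even for unit weights.
\end{corollary}

In the atomic \flg{} of \citet{klsuv}, each client chooses a probability distribution over the facilities in her range, and loads are expected values. In a client equilibrium, she uses only facilities that minimize the expected load caused by the other clients \citep[Observation~1]{klsuv}. If her weight is one, her own contribution to any load is at most $1$. Hence, with unit weights, every selection of client equilibria is nearly balanced, and Lemma~\ref{lem:localopt} applies to the placement of every SPE. Such an SPE exists by the main theorem of that paper.

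\begin{corollary}
In the atomic \flg{} with unit weights, it is PLS-hard to compute a placement that is part of an SPE, even on undirected bipartite host graphs without location restrictions.
\end{corollary}

\section{Conclusion and Future Work}
With load balancing clients, there are always placements that withstand joint deviations of the facilities. For every fixed $\eps$, the facilities can reach a $(1+\eps)$-SPE by a number of best responses that is linear in $k$, and the resulting welfare is within a factor $(1+\eps)(2-\frac1k)$ of the optimum. Exact stability, in contrast, is as hard as general local search, and this is not caused by large weights.

Some questions remain open. Theorem~\ref{thm:pls} rules out a polynomial dependence on $1/\eps$, but it does not show that the factor $(1/\eps)^{\mathcal{O}(1/\eps)}$ in Theorem~\ref{thm:eptas} is necessary. Our algorithm only handles deviations of single agents, and Lemmas~\ref{lem:share} and~\ref{lem:imitate} use that every agent may choose every location. It would be interesting to know what can be computed for coalitions or under location restrictions. Finally, our hard instances have vertices of large degree, which leaves the complexity on unweighted graphs of bounded degree open.

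\end{document}
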